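\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\enspace}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ann}{ann}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.6em}

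\title{Direct summands of Gorenstein Pr\"ufer domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We prove that every integral domain containing $\Q$ is a direct summand
of a Gorenstein Pr\"ufer domain, and that every commutative $\Q$-algebra
is a direct summand of a coherent self-FP-injective ring. Thus, over $\Q$,
the Gorenstein form of Krull's theorem on Kronecker function rings needs
no normality hypothesis and preserves every ideal. Both statements fail
over every field of positive characteristic, where we construct a
commutative algebra that is not a subring of any coherent ring. In
characteristic $p$ the Gorenstein form of Krull's theorem still holds up
to purely inseparable elements. The embeddings come from extended Rees
algebras and generic bases of kernels, and the obstruction comes from
modular vector invariants. Examples show that the conclusions cannot be
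strengthened to overrings, to stable coherence, or to self-injectivity.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a domain with quotient field $K$. Krull proved that $R$ is
integrally closed if and only if $R=K\cap T$ for some Pr\"ufer domain
$T\supseteq R$. One may take a Kronecker function ring for $T$; see
\cite[\S32]{Gil}. This theorem is the main link between Pr\"ufer domains
and general domains. It does not apply to nonnormal rings, and it does not
preserve ideals: for instance, $ab\in(a^2,b^2)T$ for all $a,b\in T$.

A domain is \emph{Gorenstein Pr\"ufer}, or $G$-Pr\"ufer, if it is coherent
and all its modules have Gorenstein flat dimension at most one. Several
descriptions of Pr\"ufer domains have exact analogues for this class. Qiao
and Wang \cite{QW} found the ideal-theoretic one, Hu, Lim, and Zhou
\cite{HLZ} the one by torsion-free modules, and Kim \cite{KimO} the one by
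overrings. On the other hand, Tran, Vo, and Nguyen \cite{TVN} answered a
question of Vasconcelos with a one-dimensional coherent domain whose
normalization is not Pr\"ufer, and Kim \cite{KimN} showed that their domain
is $G$-Pr\"ufer. The papers \cite{KimO,KimN} settle
\cite[Section~9, Problem~13]{GKL}. They leave the underlying question of
how much of the arithmetic of Pr\"ufer domains survives in the Gorenstein
setting. In particular, which domains have the form $K\cap T$ with $T$
$G$-Pr\"ufer, and which of their ideals are contracted from $T$?

Over $\Q$ there is no restriction on either. We call a subring $A$ of $B$ a
\emph{direct summand} if it is one as an $A$-module, and we write
$\overline R$ for the normalization of $R$. An \emph{IF-ring} is a ring whose
injective modules are flat. A commutative ring is IF exactly when it is
coherent and self-FP-injective.

\begin{theoremA}
\leavevmode
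\begin{enumerate}
\item Every domain $R$ containing $\Q$ is a direct summand of a Gorenstein
Pr\"ufer domain $T$. In particular, $K\cap T=R$, and $IT\cap R=I$ for every
ideal $I$ of $R$. One can choose $T$ so that $\overline R$ is also a direct
summand of $\overline T$.
\item Every commutative $\Q$-algebra is a direct summand of a commutative
IF-ring.
\end{enumerate}
\end{theoremA}

No finiteness condition is assumed. By (i), an ideal membership that follows
from a system of polynomial equations in all $G$-Pr\"ufer domains over $\Q$
already follows from that system in all domains over $\Q$. Moreover, every
integrally closed domain over $\Q$ is a direct summand of the normalization
of a $G$-Pr\"ufer domain. Already $R=\Q[a,b]$ gives
$ab\notin(a^2,b^2)\overline T$, so that $\overline T$ is not Pr\"ufer.
Unlike \cite{TVN,KimN}, we do not control the Krull dimension, and
Example~\ref{ex:dimension} shows that it cannot be preserved in general.

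The closest predecessor of (ii) known to us is the theorem of Menal and
V\'amos \cite{MV} that every ring embeds in a self-FP-injective ring. The
difficulty in (ii) is coherence. Indeed, the mere existence of a coherent
extension ring depends on the characteristic.

\begin{theoremB}
Let $k$ be a field of characteristic $p>0$.
\begin{enumerate}
\item There is a commutative $k$-algebra with a nonzero element that is
killed by every homomorphism to a commutative coherent ring.
\item There are a domain $R\supseteq k$ and an element of $K\setminus R$
that belongs to every coherent domain containing $R$.
\item Every domain $R\supseteq k$ is contained in a Gorenstein Pr\"ufer
domain $T$ such that each $z\in K\cap T$ satisfies $z^{p^e}\in R$ for some
$e\ge0$.
\end{enumerate}
\end{theoremB}

The embeddings are constructed in two steps. First, an extended Rees algebra
exhibits the given ring as the degree-zero part of $D/xD$ or of $D/(x,y)D$,
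where $D$ is factorial and $x,y$ are prime elements. Second, we enlarge $D$
until every matrix has a free kernel, keeping $x$ and $y$ prime. The
quotients by $x$ and by $(x,y)$ are then $G$-Pr\"ufer and IF, respectively.
We work over $D$ because a basis of a kernel remains a basis in all later
enlargements.

The second step is a higher-rank form of the familiar passage to a Cox ring,
which makes divisorial ideals principal; compare \cite{EKW}. The passage to
the quotients uses Eisenbud's matrix factorizations \cite{Eis}, as was done
for ultraproducts of plane curves in \cite{KimN}.

The obstruction in characteristic $p$ concerns the relations on three fixed
elements of a ring of vector invariants. These relations carry an
alternating pairing whose values act nilpotently on one local cohomology
class. Coherence would force all long products of values to kill the class,
and we exhibit arbitrarily long products that do not. Our ring is an
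infinitesimal analogue of the invariant rings studied in \cite{ES,Ric}.
Ganapathy \cite{Gan} used modular vector invariants to disprove a different
finiteness property, equivariant Noetherianity.

Section~\ref{sec:kernels} constructs factorial domains with free kernels.
Section~\ref{sec:rees} proves Theorem~A and Theorem~B(iii).
Section~\ref{sec:obstruction} proves the rest of Theorem~B and gives examples
that mark the limits of Theorem~A.

\section{Free kernels and generic bases}\label{sec:kernels}

We first show that a domain with free kernels has $G$-Pr\"ufer quotients and
IF quotients. We then embed each factorial domain over a field in such a
domain, with control modulo each prime element.

\subsection{Conventions and preliminaries}

Rings are commutative with identity, and homomorphisms are unital. A ring $B$
is \emph{coherent} if the kernel of every linear map $B^n\to B$ is finitely
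generated. The quotient of a coherent ring by a finitely generated ideal is
coherent. For domains $R\subseteq T$, the intersection $\Frac(R)\cap T$ is
taken in $\Frac T$.

An extension $A\subseteq B$ is \emph{split} if there is an $A$-linear
retraction $B\to A$. Then $IB\cap A=I$ for every ideal $I$ of $A$, and
$A/I\subseteq B/IB$ is split. If the rings are domains, the case of principal
ideals gives $\Frac(A)\cap B=A$.

Split extensions are closed under transfinite composition. Indeed, let
$(A_\alpha)$ be a well-ordered chain, with unions at limit ordinals and with
retractions $h_\alpha:A_{\alpha+1}\to A_\alpha$. Compatible retractions
$\rho_\alpha:A_\alpha\to A_0$ are obtained by putting
$\rho_{\alpha+1}=\rho_\alpha h_\alpha$ and taking unions at limits.

We use the following known results.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
\item\label{F:QW} A domain is $G$-Pr\"ufer if and only if it is coherent and
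its nonzero finitely generated ideals are divisorial, that is, reflexive
\cite[Theorem~4.2]{QW}. This property passes to localizations
\cite[Section~2]{KimN}.
\item\label{F:IF} A ring $Q$ is IF if and only if it is coherent and
$\Ext^1_Q(N,Q)=0$ for every finitely presented module $N$ \cite{Col,Mat}.
\item\label{F:Rees} If $x$ is a nonzerodivisor of $B$ and $N$ is a
$B/xB$-module, then
$\Ext_B^{i+1}(N,B)\cong\Ext^i_{B/xB}(N,B/xB)$ for $i\ge0$. This is Rees's
change-of-rings theorem \cite[Chapter~8]{Rot}.
\item\label{F:Rey} Rational representations of $G=\GL_r$ over $\Q$ are
completely reducible. Hence there is a projection $M\to M^G$, the
\emph{Reynolds operator}, that commutes with all maps of rational
$G$-modules \cite[Chapter~1, \S1]{MFK}.
\item\label{F:Hab} Let the algebraic group $G=\GL_r$ over $\mathbb F_p$ act
rationally on an $\mathbb F_p$-algebra $B$, and let $I$ be a stable ideal.
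If $z\in(B/I)^G$, then some $z^{p^e}$ lies in the image of $B^G$. This
follows from Haboush's theorem \cite{Hab}; see \cite[Lemma~A.1.2]{MFK}.
\end{enumerate}

\subsection{Quotients of domains with free kernels}

We say that a domain $B$ \emph{has free kernels} if the kernel of every linear
map $B^n\to B^m$ is free of finite rank. Every finitely presented $B$-module
then has projective dimension at most two.

\begin{proposition}\label{prop:quotients}
Let $B$ be a domain with free kernels, and let $x\in B$ be a prime element.
\begin{enumerate}
\item The domain $T=B/xB$ is $G$-Pr\"ufer.
\item If $y\notin xB$ and $(x,y)B\ne B$, then $Q=B/(x,y)B$ is an IF-ring.
\end{enumerate}
\end{proposition}
\begin{proof}
\step{(i) A matrix factorization.}Let $I$ be the ideal of $T$ generated by the
images of $a_1,\dots,a_n\in B$, and let $L$ be the kernel of the resulting
map $B^n\to I$. Dropping the last coordinate identifies the kernel of the row
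$(a_1,\dots,a_n,x)$ with $L$. So $L$ is free, and it has rank $n$ because it
contains $xB^n$.

Let $\alpha$ be a square matrix whose columns form a basis of $L$. There is a
matrix $\beta$ with $\alpha\beta=x\cdot1$. Over $\Frac B$ we have
$\beta=x\alpha^{-1}$, so also $\beta\alpha=x\cdot1$. An equation
$\alpha v=xw$ in $B^n$ gives $v=\beta w$. The same holds with $\alpha,\beta$
interchanged or transposed. Hence the complex
\[
 \cdots\longrightarrow T^n\xrightarrow{\ \alpha\ }T^n
 \xrightarrow{\ \beta\ }T^n\xrightarrow{\ \alpha\ }T^n\longrightarrow\cdots
\]
and its dual are exact. The cokernel of $\alpha$ on $T^n$ is $I$. Thus $I$ is
finitely presented and reflexive, and \ref{F:QW} applies.

\step{(ii) Change of rings.}The ring $Q=T/yT$ is coherent. A finitely
presented $Q$-module $N$ is finitely presented over $B$, so
$\Ext^3_B(N,B)=0$. Since $x,y$ is a regular sequence, two applications of
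\ref{F:Rees} give $\Ext^1_Q(N,Q)=0$. Now use \ref{F:IF}.
\end{proof}

\subsection{Adjoining a generic basis of a kernel}

The following form of Gauss's lemma will give factoriality in both of our
constructions. Valuations are written additively, with value $\infty$ at zero.

\begin{lemma}\label{lem:gauss}
Let $O$ be a factorial domain. Let $(w_i)$ be a family of $\Z$-valued
valuations of $\Frac O$ such that each nonzero $f\in O$ has $w_i(f)=0$ for
all but finitely many $i$. Suppose that there are units $\pi_i$ of $O$ with
$w_i(\pi_j)=\delta_{ij}$. Then
\[
 D=\{f\in O: w_i(f)\ge0\text{ for all }i\}
\]
is factorial, and each $\pi_i$ is a prime element of $D$ with
$\pi_iD=\{f\in D:w_i(f)>0\}$.
\end{lemma}
\begin{proof}
The formula for $\pi_iD$ is immediate, and it shows that $\pi_i$ is prime.
Call $f\in O$ primitive if $w_i(f)=0$ for all $i$. For such an element,
$fO\cap D=fD$. Hence a primitive unit of $O$ is a unit of $D$, and a primitive
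prime element of $O$ is prime in $D$.

Every nonzero element of $O$ is a Laurent monomial in the $\pi_i$ times a
primitive element. A nonzero $f\in D$ can therefore be factored in $O$ as
\[
 f=u\,f_1\cdots f_s\prod_i\pi_i^{w_i(f)},
\]
where $u$ is a primitive unit and the $f_j$ are primitive primes. This is a
prime factorization in $D$.
\end{proof}

The next definition lists the properties that must survive an iteration.

\begin{definition}\label{def:admissible}
An extension $D\subseteq D'$ of factorial domains containing a field is
\emph{admissible} if the following conditions hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every prime element $\pi$ of $D$ is prime in $D'$, and
$\pi D'\cap D=\pi D$.
\item Every exact sequence $0\to D^s\to D^n\to D^m$, with $s,n,m$ finite,
remains exact after tensoring with $D'$.
\item In characteristic zero, $D\subseteq D'$ is split, and so is
$\overline{D/\pi D}\subseteq\overline{D'/\pi D'}$ for every prime element
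$\pi$ of $D$.
\item In characteristic $p>0$, for every prime element $\pi$ of $D$ and every
$z\in\Frac(D/\pi D)\cap(D'/\pi D')$, some $z^{p^e}$ lies in $D/\pi D$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:chains}
Let $(D_\alpha)_{\alpha\le\lambda}$ be a well-ordered chain of domains, with
unions at limit ordinals and with $D_0$ factorial and containing a field.
Suppose that $D_\alpha\subseteq D_{\alpha+1}$ is admissible whenever
$D_\alpha$ is factorial. Then all $D_\alpha$ are factorial, and all
inclusions in the chain are admissible.
\end{lemma}
\begin{proof}
We use transfinite induction. Each of (a)--(d) passes to a composite of two
admissible extensions, so consider a limit ordinal.

A divisibility relation in the union holds at an earlier stage. This proves
(a). Each nonzero element has a prime factorization at an earlier stage, so
the union is factorial. Condition (b) follows from exactness of filtered
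colimits, and (d) can be checked at a stage containing $z$. Normalization
commutes with directed unions of domains. Thus (c) follows from transfinite
composition of split extensions.
\end{proof}

We now make one kernel free.

\begin{lemma}\label{lem:frame}
Let $D$ be a factorial domain containing a field, and let $\varphi$ be an
$m\times n$ matrix over $D$. There is an admissible extension
$D\subseteq D'$ over which the kernel of $\varphi$ is free of finite rank.
\end{lemma}
\begin{proof}
Let $k_0$ be the prime field of $D$, and put $F=\Frac D$. Let $r$ be the
dimension of the kernel of $\varphi$ on $F^n$. If $r=0$, take $D'=D$.
Otherwise choose an $n\times r$ matrix $C$ over $F$ whose columns form a basis
of this kernel.

\step{Step 1: the ring $D'$.}Let $G=\GL_r$ over $k_0$, let $Z$ be an
$r\times r$ matrix of indeterminates, and put
\[
 O=F\otimes_{k_0}k_0[G]=F[Z,1/\det Z],\qquad Y=CZ.
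\]
Let $\pi$ run through the prime elements of $D$ up to associates, and put
$V_\pi=D_{(\pi)}$. Over this discrete valuation ring the kernel of $\varphi$
is free. So it has a basis formed by the columns of $Cg_\pi$ for some
$g_\pi\in\GL_r(F)$. For all but finitely many $\pi$, the matrix $C$ has
entries in $V_\pi$ and a maximal minor that is a unit of $V_\pi$. For these
$\pi$ we can and do take $g_\pi=1$.

Put $Z_\pi=g_\pi^{-1}Z$. Let $w_\pi$ be the Gauss extension of the $\pi$-adic
valuation with respect to the entries of $Z_\pi$. Since
$w_\pi(\det Z_\pi)=0$, we have
\[
 O_\pi:=\{f\in O:w_\pi(f)\ge0\}=V_\pi[Z_\pi,1/\det Z_\pi].
\]
As $Z_\pi=Z$ for almost all $\pi$, the hypotheses of Lemma~\ref{lem:gauss}
hold. Therefore
\[
 D'=\{f\in O:w_\pi(f)\ge0\text{ for all }\pi\}
\]
is factorial, $D'\cap F=D$, and condition (a) holds.

\step{Step 2: exact sequences.}Consider a complex
$0\to(D')^s\to(D')^{n'}\to(D')^{m'}$ that is exact over $O$ and over every
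$O_\pi$. We claim that it is exact. Its first map is injective. A vector in
the kernel of its second map has a unique preimage in $O^s$. This preimage
lies in every $O_\pi^s$, hence in $(D')^s$, as claimed.

The rings $O$ and $O_\pi$ are flat over $D$, so the claim proves (b). Since
$Y=(Cg_\pi)Z_\pi$, the entries of $Y$ lie in $D'$, and its columns form a
basis of the kernel of $\varphi$ over $O$ and over each $O_\pi$. By the claim,
\[
 0\longrightarrow(D')^r\xrightarrow{\ Y\ }(D')^n
 \xrightarrow{\ \varphi\ }(D')^m
\]
is exact.

\step{Step 3: the group action.}The algebraic group $G$ acts on $O$ by
multiplying $Z$ on the right. It multiplies each $Z_\pi$ on the right as
well. Thus $O_\pi$, $D'$, and $\pi D'$ are rational $G$-submodules of $O$.
Since $O^G=F$, we have $(D')^G=D$.

Fix $\pi$, and put $T_0=D/\pi D$, $T_1=D'/\pi D'$, and $\kappa=\Frac T_0$. By
Lemma~\ref{lem:gauss} there is an equivariant inclusion
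\[
 T_1\subseteq O_\pi/\pi O_\pi=\kappa\otimes_{k_0}k_0[G]=:\kappa[G].
\]
The invariants of $\kappa[G]$ are the elements of $\kappa$. In characteristic
$p$, an element of $\kappa\cap T_1$ is therefore an invariant of $T_1$, and
\ref{F:Hab} proves (d).

\step{Step 4: the retractions in characteristic zero.}The Reynolds operator
$D'\to D$ is a $D$-linear retraction, because multiplication by an invariant
is equivariant. Likewise the Reynolds operator $h:\kappa[G]\to\kappa$ is
$\kappa$-linear. Its compatibility with $D'\to\kappa[G]$ gives $h(T_1)=T_0$.

The domain $\kappa[G]$ is normal, so it contains $\overline{T_1}$. This
$\Q$-subspace is stable under $G(\Q)$, which is Zariski dense in $G$. Hence it
is a rational submodule, and
$h(\overline{T_1})\subseteq\kappa\cap\overline{T_1}$. An element $z$ of this
intersection satisfies an equation $z^d+\sum_{i<d}c_iz^i=0$ with
$c_i\in T_1$. Applying $h$ gives $z^d+\sum_{i<d}h(c_i)z^i=0$, so
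$z\in\overline{T_0}$. Thus $h$ restricts to a $\overline{T_0}$-linear
retraction $\overline{T_1}\to\overline{T_0}$. This proves (c).
\end{proof}

Condition (b) allows us to treat all matrices in turn.

\begin{proposition}\label{prop:free-kernels}
Every factorial domain $D$ containing a field has an admissible extension $B$
with free kernels.
\end{proposition}
\begin{proof}
Well-order the matrices over $D$. Apply Lemma~\ref{lem:frame} to them one
after another, taking unions at limit ordinals. By Lemma~\ref{lem:chains} we
obtain an admissible extension $D\subseteq D^{(1)}$. Once a kernel has
acquired a finite basis, it keeps that basis, by (b). So every matrix over
$D$ has a finite free kernel over $D^{(1)}$.

Repeat the construction to get
$D^{(1)}\subseteq D^{(2)}\subseteq\cdots$, and let $B$ be the union. It is
admissible over $D$ and over each $D^{(j)}$. A matrix over $B$ is defined over
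some $D^{(j)}$. Its kernel is finite free over $D^{(j+1)}$, and hence over $B$.
\end{proof}

\section{Rees algebras and the embedding theorems}\label{sec:rees}

It remains to place an arbitrary ring inside the quotient of a factorial
domain by one or two prime elements. One valuation of a polynomial ring
suffices for a domain, and two suffice for any algebra over a field.
Polynomial rings in this section may have any set of variables.

\subsection{Extended Rees algebras}

We begin with the order of vanishing along a prime ideal.

\begin{lemma}\label{lem:order}
Let $P=k[X_\lambda]$ be a polynomial ring over a field, let $\mathfrak p$ be a
prime ideal, and put $R=P/\mathfrak p$. There is a $\Z$-valued valuation $v$
of $\Frac P$, possibly trivial, such that the sets
$P_d=\{f\in P:v(f)\ge d\}$ satisfy $P_0=P$ and $P_1=\mathfrak p$. Moreover,
$\bigoplus_{d\ge0}P_d/P_{d+1}$ embeds as an $R$-algebra in a polynomial ring
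$R[t_\lambda]$.
\end{lemma}
\begin{proof}
Let $r_\lambda\in R$ be the image of $X_\lambda$. The homomorphism
$P\to R[t_\lambda]$ given by $X_\lambda\mapsto r_\lambda+t_\lambda$ is
injective, because it preserves the homogeneous part of highest degree. Let
$v(f)$ be the least degree that occurs in the image of $f$. This defines a
valuation because $R$ is a domain. The constant term of the image of $f$ is
$f+\mathfrak p$, so $P_1=\mathfrak p$. Sending $f\in P_d$ to the degree-$d$
part of its image gives the required embedding.
\end{proof}

\begin{lemma}\label{lem:one-prime}
Let $R$ be a domain containing a field $k$. There are a factorial $k$-algebra
$D$ and a prime element $x\in D$ such that
$R\subseteq D/xD\subseteq R[t_\lambda]$ for a polynomial ring $R[t_\lambda]$.
\end{lemma}
\begin{proof}
Write $R=P/\mathfrak p$ and choose $v$ as in Lemma~\ref{lem:order}. Extend it
to $O=P[x^{\pm1}]$ by the valuation
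\[
 w\Bigl(\sum f_ix^i\Bigr)=\min_i\bigl(v(f_i)+i\bigr).
\]
By Lemma~\ref{lem:gauss}, the ring
$D=\{g\in O:w(g)\ge0\}=\bigoplus_{i\in\Z}P_{-i}x^i$ is factorial and $x$ is
prime in it. Finally, $D/xD\cong\bigoplus_{d\ge0}P_d/P_{d+1}$.
\end{proof}

After adding variables, any ideal of a polynomial ring becomes a sum of two
prime ideals. This lets us treat zero divisors and nilpotents.

\begin{lemma}\label{lem:two-primes}
Let $A$ be a nonzero algebra over a field $k$. There are a factorial
$k$-algebra $D$ and prime elements $x,y\in D$ with $y\notin xD$ such that $A$
is a direct summand of $D/(x,y)D$.
\end{lemma}
\begin{proof}
Write $A=k[X_\lambda]/(f_\mu)$, with any family of relations $f_\mu$. In
$P=k[X_\lambda,U_\mu]$ consider the ideals
\[
 \mathfrak p_1=(U_\mu),\qquad \mathfrak p_2=(U_\mu-f_\mu).
\]
Both have quotient $k[X_\lambda]$, so both are prime. Also
$P/(\mathfrak p_1+\mathfrak p_2)=A$. Let $v_1,v_2$ be their valuations from
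Lemma~\ref{lem:order}. For $g=\sum g_{ij}x^iy^j$ in
$O=P[x^{\pm1},y^{\pm1}]$, put
\[
 w_1(g)=\min_{i,j}\bigl(v_1(g_{ij})+i\bigr),\qquad
 w_2(g)=\min_{i,j}\bigl(v_2(g_{ij})+j\bigr).
\]
Lemma~\ref{lem:gauss} applies with $\pi_1=x$ and $\pi_2=y$. It gives the
$\Z^2$-graded factorial domain
\[
 D=\bigoplus_{(i,j)\in\Z^2}\{f\in P:v_1(f)\ge-i,\ v_2(f)\ge-j\}\,x^iy^j,
\]
in which $x,y$ are prime and $y\notin xD$. Its components of degrees $(0,0)$,
$(-1,0)$, and $(0,-1)$ are $P$, $\mathfrak p_1x^{-1}$, and
$\mathfrak p_2y^{-1}$. Hence the degree-zero component of $D/(x,y)D$ is
$P/(\mathfrak p_1+\mathfrak p_2)=A$. Projection onto this component is an
$A$-linear retraction.
\end{proof}

\subsection{The embeddings}

The next theorem contains Theorem~A(i) and Theorem~B(iii).

\begin{theorem}\label{thm:domains}
Let $R$ be a domain containing a field, and put $K=\Frac R$. There is a
$G$-Pr\"ufer domain $T\supseteq R$ with the following properties.
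\begin{enumerate}
\item In characteristic zero, $R\subseteq T$ and
$\overline R\subseteq\overline T$ are split.
\item In characteristic $p>0$, each $z\in K\cap T$ satisfies $z^{p^e}\in R$
for some $e\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $D$ and $x$ from Lemma~\ref{lem:one-prime}, and take $B\supseteq D$ from
Proposition~\ref{prop:free-kernels}. Put $T_0=D/xD$ and $T=B/xB$. By condition
(a) of Definition~\ref{def:admissible}, $x$ is prime in $B$ and
$T_0\subseteq T$. By Proposition~\ref{prop:quotients}, $T$ is $G$-Pr\"ufer.

The inclusions $R\subseteq T_0\subseteq R[t_\lambda]$ give $K\cap T_0=R$.
Together with condition (d), this proves (ii). They also give
$\overline R\subseteq\overline{T_0}\subseteq\overline R[t_\lambda]$, because
the last ring is normal. Setting all $t_\lambda$ equal to zero shows that
$R\subseteq T_0$ and $\overline R\subseteq\overline{T_0}$ are split. In
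characteristic zero, $T_0\subseteq T$ and $\overline{T_0}\subseteq\overline T$
are split by condition (c). Composing the retractions proves (i).
\end{proof}

Using two prime elements gives Theorem~A(ii).

\begin{theorem}\label{thm:rings}
Every $\Q$-algebra $A$ is a direct summand of an IF-ring.
\end{theorem}
\begin{proof}
We may assume $A\ne0$. Take $D,x,y$ from Lemma~\ref{lem:two-primes}, and take
$B\supseteq D$ from Proposition~\ref{prop:free-kernels}. Then $x$ is prime in
$B$ and $y\notin xB$. Since $D\subseteq B$ is split, both inclusions in
\[
 A\subseteq D/(x,y)D\subseteq B/(x,y)B
\]
are split. The last ring is IF by Proposition~\ref{prop:quotients}.
\end{proof}

\section{Vector invariants and the obstruction in positive characteristic}
\label{sec:obstruction}

We now show that the restriction on the characteristic is necessary. We give
a family of ideal memberships, none of which holds in a certain ring of
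invariants, but one of which must hold in any given coherent algebra over
that ring.

\subsection{A ring of invariants}

Let $k$ be a field of characteristic $p>0$, and fix a power $q\ge3$ of $p$.
Put $S=k[x_i,y_i:i\ge1]$, and define a $k$-algebra homomorphism
\[
 \sigma:S\longrightarrow S[\tau]/(\tau^q),\qquad
 \sigma(x_i)=x_i,\quad\sigma(y_i)=y_i+\tau x_i.
\]
Let $A=\{f\in S:\sigma(f)=f\}$. This graded subalgebra contains the elements
\[
 x_i,\qquad n_i=y_i^q,\qquad u_{ij}=x_iy_j-x_jy_i.
\]
Direct expansion gives the relations
\begin{equation}\label{eq:relations}
 x_iu_{jl}=x_ju_{il}-x_lu_{ij},\qquad
 u_{12}^q=x_1^qn_2-x_2^qn_1.
\end{equation}
For $L\ge1$ and $e\ge0$, put
\[
 t_L=u_{34}u_{56}\cdots u_{2L+1,2L+2},\qquad
 s_{L,e}=(x_1x_2)^eu_{12}t_L,\qquad
 I_e=(x_1^{e+1},x_2^{e+1})A.
\]

\begin{lemma}\label{lem:nonmembership}
For all $L\ge1$ and $e\ge0$, one has $s_{L,e}\notin I_e$.
\end{lemma}
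\begin{proof}
\step{Step 1: an equation in $S$.}Suppose that
$s_{L,e}=x_1^{e+1}a_2-x_2^{e+1}a_1$ with $a_1,a_2\in A$. Expanding $u_{12}$
gives
\[
 x_1^{e+1}(x_2^ey_2t_L-a_2)=x_2^{e+1}(x_1^ey_1t_L-a_1).
\]
Since $S$ is factorial, $x_1^ey_1t_L-a_1=x_1^{e+1}g$ for some $g\in S$.
Applying $\sigma$ and cancelling $x_1^{e+1}$ gives
\begin{equation}\label{eq:cocycle}
 \sigma(g)=g+\tau t_L.
\end{equation}
The map $\sigma$ preserves the degree in each pair $x_i,y_i$. We may therefore
replace $g$ by its component of the same multidegree as $t_L$. Then
$g\in V_3\otimes\cdots\otimes V_m$, where $V_i=kx_i+ky_i$ and $m=2L+2$.

\step{Step 2: contraction to two factors.}Consider the linear form on
$V_i\otimes V_{i+1}$ that sends $x_iy_{i+1}$ to $1$, sends $y_ix_{i+1}$ to
$-1$, and kills $x_ix_{i+1}$ and $y_iy_{i+1}$. It is invariant under $\sigma$.
Apply these forms to the pairs of factors $(4,5),(6,7),\dots,(2L,2L+1)$; there
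are none if $L=1$. Contracting the factors $i,i+1$ sends $u_{3i}u_{i+1,i+2}$
to $-u_{3,i+2}$. Hence \eqref{eq:cocycle} yields $g'\in V_3\otimes V_m$ with
\[
 \sigma(g')=g'\pm\tau u_{3m}.
\]
Write $g'=\alpha y_3y_m+\beta x_3y_m+\gamma y_3x_m+\delta x_3x_m$. The
coefficient of $\tau^2$ in $\sigma(g')$ is $\alpha x_3x_m$. As $q\ge3$, we get
$\alpha=0$. The coefficient of $\tau$ is then $(\beta+\gamma)x_3x_m$, which is
not $\pm u_{3m}$. This is a contradiction.
\end{proof}

Coherence is needed in the next lemma only for the relations on
$u_{12},x_1,x_2$.

\begin{lemma}\label{lem:membership}
If $B$ is a coherent $A$-algebra, then $s_{L,e}\in I_eB$ for some $L\ge1$ and
$e\ge0$.
\end{lemma}
\begin{proof}
\step{Step 1: a cohomology class.}Put $B_i=B[1/x_i]$ for $i=1,2$, and put
$B_{12}=B[1/x_1x_2]$. Let $\Gamma\subseteq B_1\times B_2$ be the $B$-algebra
of pairs with equal images in $B_{12}$. Let $H$ be the quotient of $B_{12}$ by
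the sum of the images of $B_1$ and $B_2$. It is a $\Gamma$-module. Let
$\eta\in H$ be the class of
\[
 \theta=\frac{u_{12}}{x_1x_2},
\]
and put $\mathfrak a=\ann_\Gamma\eta$. By \eqref{eq:relations},
\begin{equation}\label{eq:theta}
 \theta^q=\frac{n_2}{x_2^q}-\frac{n_1}{x_1^q}.
\end{equation}

\step{Step 2: a pairing on relations.}By coherence, the $B$-module
\[
 N=\{(a_0,a_1,a_2)\in B^3:a_0u_{12}=a_1x_2-a_2x_1\}
\]
is finitely generated. For $v=(a_0,a_1,a_2)\in N$, put
$c_i(v)=a_i/x_i\in B_i$. Then
\begin{equation}\label{eq:difference}
 c_1(v)-c_2(v)=a_0\theta\qquad\text{in }B_{12}.
\end{equation}
In particular, $a_0\in\mathfrak a$. Raise \eqref{eq:difference} to the $q$th
power and use \eqref{eq:theta}. This shows that the pair
\[
 \nu(v)=\Bigl(c_i(v)^q+a_0^q\frac{n_i}{x_i^q}\Bigr)_{i=1,2}
\]
belongs to $\Gamma$. For a second element $v'=(a_0',a_1',a_2')$ of $N$, put
\[
 \langle v,v'\rangle=\bigl(a_0c_i(v')-a_0'c_i(v)\bigr)_{i=1,2}.
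\]
By \eqref{eq:difference}, this defines a $B$-bilinear map
$N\times N\to\Gamma$. Computing in each $B_i$ gives
\begin{equation}\label{eq:nilpotent}
 \langle v,v'\rangle^q=a_0^q\,\nu(v')-(a_0')^q\,\nu(v)\in\mathfrak a.
\end{equation}

\step{Step 3: finite generation.}Let $\mathfrak u$ be the ideal of $\Gamma$
generated by all values of the pairing. Finitely many values generate it,
because $N$ is finitely generated. By \eqref{eq:nilpotent},
$\mathfrak u^L\subseteq\mathfrak a$ for some $L\ge1$.

The first relation in \eqref{eq:relations} shows that
$v_j=(x_j,u_{1j},u_{2j})$ lies in $N$, and that
$\langle v_j,v_l\rangle=u_{jl}$. Thus $t_L\in\mathfrak u^L$, and so
$t_L\eta=0$. This means that $t_L\theta=b_1/x_1^d+b_2/x_2^d$ in $B_{12}$ for
some $b_1,b_2\in B$ and $d\ge0$. Multiplying by a sufficiently large power
$(x_1x_2)^{e+1}$ gives $s_{L,e}\in I_eB$.
\end{proof}

\subsection{Nonembeddable rings and the characterization}

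We combine all these memberships into the vanishing of one element. The
result is Theorem~B(i) and (ii).

\begin{theorem}\label{thm:obstruction}
Let $k$ be a field of characteristic $p>0$.
\begin{enumerate}
\item There are a $k$-algebra $A'$ and an element $0\ne\varepsilon\in A'$ such
that every homomorphism from $A'$ to a coherent ring kills $\varepsilon$.
\item There are a domain $R\supseteq k$ and an element of
$\Frac(R)\setminus R$ that belongs to every coherent domain containing $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
\step{(i) A trivial extension.}Let $\mathfrak m$ be the ideal of $A$ generated
by its homogeneous elements of positive degree. Let $E$ be the injective hull
of $A/\mathfrak m$, and let $\varepsilon\in E$ be the image of $1$. The ideal
$(I_e:s_{L,e})$ is homogeneous, and it is proper by
Lemma~\ref{lem:nonmembership}. It is therefore contained in $\mathfrak m$.

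Hence the submodule of $A/I_e$ generated by $s_{L,e}$ maps to $E$ by
$s_{L,e}\mapsto\varepsilon$. Extending this map to $A/I_e$ gives
$z_{L,e}\in E$ with
\[
 I_ez_{L,e}=0,\qquad s_{L,e}z_{L,e}=\varepsilon.
\]
Let $A'=A\ltimes E$ be the trivial extension, and let $A'\to B$ be a
homomorphism to a coherent ring. Lemma~\ref{lem:membership} gives
$s_{L,e}\in I_eB$ for some $L,e$. Multiplying by the image of $z_{L,e}$ shows
that $\varepsilon$ maps to zero.

\step{(ii) Passing to a domain.}Write $A'=P/J$ with $P$ a polynomial ring over
$k$, and let $f\in P$ lift $\varepsilon$. Put
$R=P[t,Jt^{-1}]\subseteq P[t^{\pm1}]$. The component of $R$ of degree $-1$ is
$Jt^{-1}$, so $f/t\notin R$. Let $T\supseteq R$ be a coherent domain. The map
$P\to T/tT$ kills $J$, and its target is coherent. By (i) it kills $f$. Thus
$f/t\in T$.
\end{proof}

In the proof of (ii) one may instead take $P$ to be a polynomial ring over
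$\Z$. The resulting domain has characteristic zero. So the hypothesis
$\Q\subseteq R$ in Theorem~A cannot be weakened to $\Z\subseteq R$. Over a
field we obtain the following characterization.

\begin{theorem}\label{thm:characterization}
For a field $k$, the following conditions are equivalent:
\begin{enumerate}
\item $k$ has characteristic zero;
\item every $k$-algebra is a direct summand of an IF-ring;
\item every $k$-algebra is a subring of a coherent ring;
\item every domain containing $k$ is a direct summand of a $G$-Pr\"ufer domain;
\item every domain $R\supseteq k$ is an intersection of rings
$\Frac(R)\cap T$, with each $T$ a local $G$-Pr\"ufer domain containing $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (i) implies (ii) and (iv), by Theorems~\ref{thm:rings}
and~\ref{thm:domains}. Condition (ii) implies (iii) by \ref{F:IF}. A
$G$-Pr\"ufer domain is the intersection of its localizations at maximal
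ideals, and these are $G$-Pr\"ufer by \ref{F:QW}. Hence (iv) implies (v). By
Theorem~\ref{thm:obstruction}, each of (iii) and (v) implies (i).
\end{proof}

\subsection{Limiting examples and concluding remarks}

Three natural strengthenings of Theorem~A are false. First, one cannot work
with overrings or preserve the Krull dimension.

\begin{example}\label{ex:dimension}
Let $V=\mathbb C+\mathfrak m$ be a valuation domain with value group $\Q$ and
maximal ideal $\mathfrak m$, and put $R=\mathbb R+\mathfrak m$. Then $R$ is
one-dimensional and does not contain $i=\sqrt{-1}$. However, $i$ belongs to
every coherent domain $T\supseteq R$ of dimension at most one. In particular,
it belongs to every $G$-Pr\"ufer overring of $R$.
\end{example}
\begin{proof}
Since $\overline R=V$, the ring $R$ has dimension one and its overrings have
dimension at most one. Suppose that $i\notin T$. By coherence,
$J=\{t\in T:ti\in T\}$ is a finitely generated ideal. It is proper and
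contains $\mathfrak m$. Choose a maximal ideal $\mathfrak n\supseteq J$ of $T$
and a nonzero $a\in\mathfrak m$. Since $T_{\mathfrak n}$ is one-dimensional,
$J^n\subseteq a^2T_{\mathfrak n}$ for some $n$. But
$a\in\mathfrak m=\mathfrak m^n\subseteq J^n$. So $a$ is a unit of
$T_{\mathfrak n}$, a contradiction.
\end{proof}

Second, the coherent extension cannot be required to be stably coherent.

\begin{example}
Let $E$ be the injective hull of $\Q[a,b]/(a,b)$ over $\Q[a,b]$. Then
$\Q[a,b]\ltimes E$ is not a subring of any ring $B$ such that $B[X]$ is
coherent.
\end{example}
\begin{proof}
Suppose that it is. The annihilator of $a-bX$ in $B[X]$ is generated by
polynomials of degree at most some $d$. If $\sum_{j\le d}w_jX^j$ is one of
them, then $aw_j=bw_{j-1}$ for $1\le j\le d$, and $bw_d=0$. Hence
$b^{d+1}w_0=a^dbw_d=0$. It follows that $b^{d+1}$ kills the constant term of
every element of the annihilator.

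Put $L=d+1$. Viewing $E$ as the module of inverse polynomials, choose $z\in E$
with $a^{L+1}z=b^{L+1}z=0$ and $a^Lb^Lz\ne0$. The polynomial
$z\sum_{j=0}^La^{L-j}b^jX^j$ annihilates $a-bX$, and its constant term is
$a^Lz$. So $a^Lb^Lz=0$, a contradiction.
\end{proof}

Third, self-FP-injectivity cannot be replaced by self-injectivity, even if
coherence is dropped. The proof adapts a counting argument of Osofsky
\cite{Oso}.

\begin{example}
The ring $\Q[x_1,x_2,\dots]/(x_ix_j,\ x_i^2-x_j^2:i\ne j)$ is not a subring of
a commutative self-injective ring.
\end{example}
\begin{proof}
Suppose that it lies in such a ring $B$, and put $\varepsilon=x_1^2\ne0$. Call
a set $X\subseteq B$ independent if each finite relation $\sum b_xx=0$ forces
$b_x\varepsilon=0$ for all $x$. If two families satisfy
$z_\lambda y_\mu=c_{\lambda\mu}\varepsilon$, where $(c_{\lambda\mu})$ is a
rational matrix with linearly independent rows, then the $z_\lambda$ are
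distinct and independent. In particular, the $x_i$ are independent. Enlarge
them to a maximal independent set $X$.

For each function $f\in\Q^X$, independence and self-injectivity give
$y_f\in B$ with $xy_f=f(x)\varepsilon$ for all $x\in X$. Let $\Phi$ be a basis
of $\Q^X$. Then the $y_f$ with $f\in\Phi$ are independent, and $|\Phi|>|X|$.
The evaluation functions $f\mapsto f(x)$ on $\Phi$ are linearly independent,
but there are too few of them to span $\Q^\Phi$. Choose $g\in\Q^\Phi$ outside
their span, and choose $z\in B$ with $zy_f=g(f)\varepsilon$ for all
$f\in\Phi$. Then $z\notin X$ and $X\cup\{z\}$ is independent, contrary to
maximality.
\end{proof}

The construction of Sections~\ref{sec:kernels} and~\ref{sec:rees} is the same
in every characteristic. The only difference is whether invariants of $\GL_r$
lift through quotients or lift only after taking $p$th powers.
Theorem~\ref{thm:obstruction} shows that no other construction can remove this
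difference. In characteristic $p$, Theorem~\ref{thm:domains} gives $R=K\cap T$
whenever $z\in K$ and $z^p\in R$ imply $z\in R$. We do not know an intrinsic
description of all domains of characteristic $p$ that have this form.

\begin{thebibliography}{99}

\bibitem{Col} R.~R. Colby, \emph{Rings which have flat injective modules},
J. Algebra \textbf{35} (1975), 239--252.

\bibitem{Eis} D.~Eisenbud, \emph{Homological algebra on a complete
intersection, with an application to group representations}, Trans. Amer.
Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{EKW} E.~J. Elizondo, K.~Kurano, and K.~Watanabe, \emph{The total
coordinate ring of a normal projective variety}, J. Algebra \textbf{276}
(2004), 625--637.

\bibitem{ES} G.~Ellingsrud and T.~Skjelbred, \emph{Profondeur d'anneaux
d'invariants en caract\'eristique $p$}, Compositio Math. \textbf{41} (1980),
233--244.

\bibitem{Gan} K.~Ganapathy, \emph{Ideal-theoretic non-noetherianity of
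polynomial functors in positive characteristic}, arXiv:2506.15134.

\bibitem{GKL} A.~Geroldinger, H.~Kim, and K.~A. Loper, \emph{On long-term
problems in multiplicative ideal theory and factorization theory},
arXiv:2502.21020.

\bibitem{Gil} R.~Gilmer, \emph{Multiplicative Ideal Theory}, Marcel Dekker,
New York, 1972.

\bibitem{Hab} W.~J. Haboush, \emph{Reductive groups are geometrically
reductive}, Ann. of Math. (2) \textbf{102} (1975), 67--83.

\bibitem{HLZ} K.~Hu, J.~W. Lim, and D.~C. Zhou, \emph{Flat dimensions of
injective modules over domains}, Bull. Korean Math. Soc. \textbf{57} (2020),
1075--1081.

\bibitem{KimO} H.~Kim, \emph{An overring characterization of Gorenstein
Pr\"ufer domains}, arXiv:2610.15454.

\bibitem{KimN} H.~Kim, \emph{Gorenstein Pr\"ufer domains with non-Pr\"ufer
integral closure}, arXiv:2610.15444.

\bibitem{Mat} E.~Matlis, \emph{Commutative semi-coherent and semi-regular
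rings}, J. Algebra \textbf{95} (1985), 343--372.

\bibitem{MV} P.~Menal and P.~V\'amos, \emph{Pure ring extensions and self
FP-injective rings}, Math. Proc. Cambridge Philos. Soc. \textbf{105} (1989),
447--458.

\bibitem{MFK} D.~Mumford, J.~Fogarty, and F.~Kirwan, \emph{Geometric Invariant
Theory}, 3rd ed., Springer, Berlin, 1994.

\bibitem{Oso} B.~L. Osofsky, \emph{A generalization of quasi-Frobenius rings},
J. Algebra \textbf{4} (1966), 373--387.

\bibitem{QW} L.~Qiao and F.~Wang, \emph{A Gorenstein analogue of a result of
Bertin}, J. Algebra Appl. \textbf{14} (2015), 1550019.

\bibitem{Ric} D.~R. Richman, \emph{On vector invariants over finite fields},
Adv. Math. \textbf{81} (1990), 30--65.

\bibitem{Rot} J.~J. Rotman, \emph{An Introduction to Homological Algebra},
2nd ed., Springer, New York, 2009.

\bibitem{TVN} V.-H. Tran, T.~N. Vo, and T.~M. Nguyen, \emph{A one-dimensional
coherent domain with non-Pr\"ufer integral closure}, arXiv:2609.21013.

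\end{thebibliography}
\end{document}
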